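\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\hh}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ell}{\mathcal L}
\newcommand{\area}{\operatorname{area}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lreg}{\ell_{\mathrm{reg}}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{Theorem}{section}

\begin{document}
\title{Complexity for families of interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the words of length $n$ that code an orbit of some exchange of $d$ intervals with a given irreducible permutation. Their number is asymptotic to $cn^{d+1}$, where $c$ is an explicit multiple of the size of an extended Rauzy class divided by a Masur-Veech volume. For three intervals $c=3/(4\pi^2)$, which settles the asymptotic counting problem of Ambro\v z-Frid-Mas\'akov\'a-Pelantov\'a~\cite{AFMP}. The main step is a count, by \emph{combinatorial} length, of the connections that occur in the family.
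\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection{Interval exchanges and complexity}
Fix $d\ge2$ and a permutation $\sigma$ of $\{1,\dots,d\}$ which is \emph{irreducible}, meaning that it preserves no set $\{1,\dots,k\}$ with $0<k<d$. For $0\le k\le d$ and $1\le a\le d$, define linear forms on $\R^d$ by
\[
\alpha_k(\lambda)=\sum_{b\le k}\lambda_b,\qquad
\beta_k(\lambda)=\sum_{\sigma(b)\le k}\lambda_b,\qquad
\delta_a=\beta_{\sigma(a)-1}-\alpha_{a-1}.
\]
Write $\R_+=(0,\infty)$, $\N=\{1,2,\dots\}$, and $|\cdot|$ for the $\ell^1$ norm. For $\lambda\in\R_+^d$, the \emph{interval exchange} $T_\lambda$ translates $I_a=(\alpha_{a-1}(\lambda),\alpha_a(\lambda))$ by $\delta_a(\lambda)$. A word $w=w_1\cdots w_n$, of length $|w|=n$, is a \emph{word of $T_\lambda$} if some $x$ satisfies $T_\lambda^{k-1}x\in I_{w_k}$ for $1\le k\le n$.

A single exchange has at most $(d-1)n+1$ words of length $n$. We are interested in the whole family. Let $\Ell(\sigma)$ be the set of words of $T_\lambda$ as $\lambda$ ranges over $\R_+^d$, and let $\rho(\sigma,n)$ be the number of words of length $n$ in $\Ell(\sigma)$. The parameters producing a given word form an open set, so $\Ell(\sigma)$ does not change if we keep only minimal exchanges. It is also unchanged if we use half-open intervals.

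\paragraph*{\bf Symmetric permutations}
The most studied case is the permutation $\sigma_d(a)=d+1-a$, which reverses the order of the intervals. Here the answer has a closed form. We use the convention $(-1)!!=0!!=1$.

\begin{Theorem}\label{theorem:symmetric}
For every $d\ge2$,
\begin{equation}\label{eq:cd}
\lim_{n\to\infty}\frac{\rho(\sigma_d,n)}{n^{d+1}}=c_d:=
\frac{\varepsilon_d\,(2^{d-1}-1)}{(d-1)!!\,(d-3)!!\;\pi^{2\lfloor d/2\rfloor}},
\end{equation}
where $\varepsilon_d=1$ for $d$ even and $\varepsilon_d=1/2$ for $d$ odd. In particular,
\[
c_2=\frac1{\pi^2},\qquad c_3=\frac{3}{4\pi^2},\qquad c_4=\frac{7}{3\pi^4},\qquad c_5=\frac{15}{32\pi^4}.
\]
As $d\to\infty$,
\begin{equation}\label{eq:cd:asymptotics}
c_d\sim\frac{\sqrt{\pi d/8}}{(d-1)!}\left(\frac2\pi\right)^d .
\end{equation}
\end{Theorem}

\paragraph*{\bf History and prior results}
For $d=2$ we are counting the factors of all Sturmian sequences. Lipatov~\cite{Lipatov} and Mignosi~\cite{Mignosi} showed that
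\begin{equation}\label{eq:sturmian}
\rho(\sigma_2,n)=1+\sum_{k=1}^n(n-k+1)\varphi(k)\sim\frac{n^3}{\pi^2},
\end{equation}
where $\varphi$ is Euler's function. Berstel-Pocchiola~\cite{BP} gave a geometric proof, by applying Euler's formula to a partition of the parameter space.

Ambro\v z-Frid-Mas\'akov\'a-Pelantov\'a~\cite{AFMP} took up the problem for three intervals. By comparison with Sturmian words they proved
\[
\frac1{3\pi^2}+o(1)\le\frac{\rho(\sigma_3,n)}{n^4}\le\frac{2}{\pi^2}+o(1),
\]
which leaves open both the existence of the limit and its value. We know of no later improvement. Languages of interval exchanges have been characterized combinatorially, by Ferenczi-Zamboni~\cite{FZ} and Ferenczi-Hubert-Zamboni~\cite{FHZ} among others, but we know of no asymptotic enumeration for $d\ge4$. A new difficulty appears there, since $T_\lambda$ need no longer be induced from a rotation.

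\paragraph*{\bf General permutations}
The suspensions of the maps $T_\lambda$ lie in a connected component $\hh$ of a stratum of translation surfaces. Let $\cR$ be the set of irreducible permutations of $\{1,\dots,d\}$ whose suspensions lie in $\hh$. This is the \emph{extended Rauzy class} of $\sigma$. Let $\nu(\hh)$ be the Masur-Veech measure of the set of surfaces in $\hh$ of area at most $1$, normalized as in \S\ref{subsec:volumes}.

\begin{Theorem}\label{theorem:complexity}
For every irreducible permutation $\sigma$ of $d\ge2$ letters,
\begin{equation}\label{eq:complexity}
\lim_{n\to\infty}\frac{\rho(\sigma,n)}{n^{d+1}}=c(\hh):=\frac{\#\cR}{d!\,(d+1)!\;\nu(\hh)}.
\end{equation}
\end{Theorem}

\paragraph*{\bf Computing constants}
The limit depends on $\sigma$ only through $\hh$, and both of its ingredients can be computed. The sizes of Rauzy classes were found by Delecroix~\cite{Delecroix}. The volumes are given by Eskin-Okounkov~\cite{EO}, Eskin-Okounkov-Pandharipande~\cite{EOP} and Athreya-Eskin-Zorich~\cite{AEZ}. In \S\ref{sec:constants} we evaluate $c(\hh)$ for symmetric permutations and for all permutations of genus one. This covers every irreducible permutation with $d\le4$.

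\subsection{Connections}\label{subsec:connections}
Let $1\le i,j<d$, and let $w$ be a word of length $n\ge0$. Define linear forms
\[
x_k=\beta_i+\delta_{w_1}+\dots+\delta_{w_k}\qquad(0\le k\le n).
\]
We say that $\lambda\in\R_+^d$ \emph{realizes} the triple $e=(i,j,w)$ if
\begin{equation}\label{eq:realize}
x_{k-1}(\lambda)\in I_{w_k}\quad(1\le k\le n),\qquad x_n(\lambda)=\alpha_j(\lambda).
\end{equation}
Thus the orbit of a discontinuity of $T_\lambda^{-1}$ reads $w$ and then lands on a discontinuity of $T_\lambda$. A \emph{connection} is a triple realized by at least one $\lambda$, and its \emph{combinatorial length} is $|e|:=|w|$. Let $N(\sigma,n)$ be the number of connections of combinatorial length at most $n$. Theorem~\ref{theorem:complexity} is a consequence of the following count.

\begin{Theorem}\label{theorem:connections}
For every irreducible permutation $\sigma$ of $d\ge2$ letters,
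\begin{equation}\label{eq:connections}
\lim_{n\to\infty}\frac{N(\sigma,n)}{n^d}=\frac{\#\cR}{(d!)^2\,\nu(\hh)}.
\end{equation}
\end{Theorem}

\paragraph*{\bf Sources of the method}
We follow the scheme by which Athreya-Hubert-Troubetzkoy~\cite{AHT} found the complexity of billiards in regular polygons. They use the formula of Cassaigne-Hubert-Troubetzkoy~\cite{CHT} to reduce the problem to counting saddle connections by combinatorial length. They then show that most saddle connections equidistribute, so that combinatorial length can be replaced by a \emph{regularized length} computed from holonomy.

In~\cite{AHT} the surface is fixed, and the count by regularized length comes from its Veech group. Here the surface varies, and each connection is realized by a whole cone of parameters. We identify this cone with the cone of suspension data of a second permutation, which lets us attach a square-tiled surface to almost every connection. To count these surfaces we adapt the equidistribution argument of Delecroix-Goujard-Zograf-Zorich~\cite{DGZZ}, whose use of absolute continuity and ergodicity goes back to Mirzakhani~\cite{Mirzakhani}.

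\paragraph*{\bf Organization}
Background on suspensions and volumes is collected in \S\ref{sec:background}. In \S\ref{sec:complexity} we deduce Theorem~\ref{theorem:complexity} from Theorem~\ref{theorem:connections}, which is proved in \S\ref{sec:regularized}. The constants of Theorem~\ref{theorem:symmetric} are computed in \S\ref{sec:constants}.

\section{Suspensions and counting on strata}\label{sec:background}

\paragraph*{\bf Translation surfaces}
Our translation surfaces $S$ are compact and come with a finite nonempty set $\Sigma$ of unlabeled points. This set contains all cone points and may also contain regular points. Isomorphisms are translations in charts and preserve $\Sigma$. A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly at its ends. A \emph{prong} is a germ of a ray issuing from a point of $\Sigma$. If $H_1(S,\Sigma;\Z)$ has rank $d$, then the angles at the points of $\Sigma$ add up to $2\pi(d-1)$, so there are $d-1$ prongs in each direction.

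\subsection{Zippered rectangles}\label{subsec:zippered}
We recall Veech's construction~\cite{Veech}; see also~\cite{Yoccoz}. The cone of \emph{suspension data} of $\sigma$ is
\[
\Theta_\sigma=\{\tau\in\R^d:\ \alpha_k(\tau)>0>\beta_k(\tau)\text{ for }1\le k<d\}.
\]
Let $\Theta^0_\sigma$ and $\Theta^+_\sigma$ be the parts of it where $\sum_a\tau_a=0$ and where $\sum_a\tau_a>0$. By irreducibility, Masur's vector
\[
\theta^\sigma=(\sigma(a)-a)_{1\le a\le d}
\]
belongs to $\Theta_\sigma^0$. It follows that the open cone $\Theta_\sigma^+$ is nonempty. For $\tau\in\Theta_\sigma$, the numbers
\begin{equation}\label{eq:heights}
H_a(\tau):=-\delta_a(\tau)=\alpha_{a-1}(\tau)-\beta_{\sigma(a)-1}(\tau)=\alpha_a(\tau)-\beta_{\sigma(a)}(\tau)
\end{equation}
are positive. For $\lambda\in\R^d_+$, the surface $S(\sigma,\lambda,\tau)$ is assembled from rectangles $R_a$ of height $H_a(\tau)$ standing on the subintervals $I_a$ of a horizontal segment $I=(0,|\lambda|)$, called the \emph{base}. It has the following properties.
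\begin{enumerate}
\item The upward flow returns to $I$ by the map $T_\lambda$, and the area is $\langle\lambda,H(\tau)\rangle$.
\item For $1\le k<d$, the upward ray from $\alpha_k(\lambda)$ first meets $\Sigma$ at distance $\alpha_k(\tau)$, and the downward ray from $\beta_k(\lambda)$ first meets $\Sigma$ at distance $-\beta_k(\tau)$. The left end of $I$ is in $\Sigma$, and there is a point of $\Sigma$ at signed height $\alpha_d(\tau)$ over its right end.
\item The vectors $(\lambda_a,\tau_a)\in\R^2$ are the periods of a basis of $H_1(S,\Sigma;\Z)$. In particular $(\lambda,\tau)$ are local period coordinates on $\hh$.
\item If $\tau\in\Theta_\sigma^0$, the base is a saddle connection. The surface is then also obtained from a polygon, bounded by two broken lines with sides $(\lambda_a,\tau_a)$, by gluing corresponding sides. The line above $I$ takes the sides in the order of $a$, and the line below $I$ takes them in the order of $\sigma(a)$.
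\end{enumerate}

We orient vertical saddle connections upward. By (1) and (2), the vertical saddle connections of $S(\sigma,\lambda,\tau)$ correspond bijectively to the connections realized by $\lambda$. There are at most $d-1$ of them. If $v(w)\in\Z^d$ records the number of occurrences of each letter in $w$, the saddle connection $\gamma$ corresponding to $(i,j,w)$ has
\begin{equation}\label{eq:length}
\len(\gamma)=\langle v(w),H(\tau)\rangle+\alpha_j(\tau)-\beta_i(\tau).
\end{equation}

\subsection{Saddle connections as transversals}
For $\eta\in\cR$, $h\in\R_+^d$ and $t\in\Theta_\eta^0$, let $V(\eta,h,t)\in\hh$ be the surface $S(\eta,h,t)$ rotated counterclockwise by a right angle. Its base is a vertical saddle connection of length $|h|$, and its distinguished homology basis has periods $(-t_b,h_b)$. We write $\alpha^\eta_k,\beta^\eta_k,H^\eta_b$ for the linear forms associated with $\eta$.

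Call a vertical saddle connection $\gamma$ \emph{full} if every horizontal prong, when prolonged, reaches the interior of $\gamma$ before it reaches $\Sigma$. The base of $V(\eta,h,t)$ is full. The converse is standard.

\begin{lemma}\label{lemma:transversal}
Let $\gamma$ be a full saddle connection on $S\in\hh$. There is a unique triple $(\eta,h,t)$ as above, and a unique isomorphism $S\to V(\eta,h,t)$, taking $\gamma$ to the base. The distances traveled by the horizontal prongs to reach $\gamma$ are the numbers $\alpha^\eta_k(t)$ and $-\beta^\eta_k(t)$, $1\le k<d$.
\end{lemma}

\begin{proof}
Rotate clockwise so that $\gamma$ is horizontal. The $d-1$ downward prongs cut $\gamma$ into $d$ intervals, and the $d-1$ upward prongs cut it into their images under the first return of the upward flow. This defines $\eta$ and $h$. The rectangles swept out before the first return cover $S$.

By fullness, each vertical side of each rectangle contains exactly one point of $\Sigma$. Let $t_b$ be the height of this point on the right side of the $b$-th rectangle, minus its height on the left side. The partial sums of $t$, in the two orders, telescope to the lengths of the downward prongs and to minus the lengths of the upward prongs. The total sum is zero, since both ends of $\gamma$ are in $\Sigma$. Hence $t\in\Theta^0_\eta$, which forces $\eta$ to be irreducible, and the rectangles are glued as in $S(\eta,h,t)$. All these data are determined by $(S,\gamma)$, and an isomorphism is determined by its restriction to $\gamma$.
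\end{proof}

\subsection{Volumes and counting results}\label{subsec:volumes}
The \emph{Masur-Veech measure} $\mu$ on the orbifold $\hh$ is Lebesgue measure in period coordinates, normalized so that the lattice $H^1(S,\Sigma;\Z^2)$ has covolume one. We put no restriction on the area. With $\nu(\hh)=\mu\{\area\le1\}$, we have $\mu\{\area\le A\}=\nu(\hh)A^d$. The lattice points are the \emph{square-tiled surfaces}. We use three known results.

\begin{itemize}
\item[(A)] For Lebesgue almost every $\lambda$, no connection is realized by $\lambda$ and $T_\lambda$ is minimal (Keane~\cite{Keane}) and uniquely ergodic (Masur~\cite{Masur}, Veech~\cite{Veech}).
\item[(B)] The number $\nu(\hh)$ is finite, and $SL(2,\R)$ acts ergodically on the area one locus of $\hh$~\cite{Masur,Veech}. By Moore's theorem~\cite{Moore}, so does the single shear $u(x,y)=(x,x+y)$.
\item[(C)] The number of square-tiled surfaces $S\in\hh$ of area at most $A$, each weighted by $1/\#\Aut(S)$, is asymptotic to $\nu(\hh)A^d$ (Eskin-Okounkov~\cite{EO}, Zorich~\cite{Zorich}).
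\end{itemize}

\section{Connections and complexity}\label{sec:complexity}

\subsection{Complexity and the number of connections}
The following identity plays the role of~\cite[Theorem 1.1]{CHT}. As there, the proof rests on Cassaigne's analysis of bispecial words~\cite{Cassaigne}. We apply it to convex cells in the space of pairs (parameter, point).

\begin{Theorem}\label{theorem:formula}
For every $n\ge0$,
\begin{equation}\label{eq:formula}
\rho(\sigma,n)=1+(d-1)n+\sum_{k=0}^{n-2}N(\sigma,k).
\end{equation}
\end{Theorem}

\begin{proof}
Let $w\in\Ell(\sigma)$ have length $n$. The pairs $(\lambda,x)$ with $\lambda\in\R^d_+$ and $0<x<|\lambda|$ such that the orbit of $x$ begins by reading $w$ form a nonempty open convex cone $P_w\subset\R^{d+1}$. On $P_w$ the function $T_\lambda^nx=x+\sum_k\delta_{w_k}(\lambda)$ is linear. Consider in $P_w$ the \emph{left walls} $\{x=\beta_i(\lambda)\}$ and the \emph{right walls} $\{T^n_\lambda x=\alpha_j(\lambda)\}$, for $1\le i,j<d$. Walls of the same kind are disjoint.

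A left wall and a right wall never lie in the same hyperplane. Indeed, the form
\begin{equation}\label{eq:f}
f=\alpha_j-\beta_i-\sum_{k=1}^n\delta_{w_k}
\end{equation}
is positive at $\theta^\sigma$, so it is not identically zero. These two walls meet in $P_w$ exactly when $(i,j,w)$ is a connection.

Let $l$ and $r$ be the numbers of nonempty left and right walls, and let $q$ be the number of connections with word $w$. The left walls cut $P_w$ into $1+l$ pieces, one for each word $aw\in\Ell(\sigma)$. Likewise there are $1+r$ words $wb\in\Ell(\sigma)$. The words $awb\in\Ell(\sigma)$ correspond to the pieces cut out by all the walls together. Start with the left walls and add the right walls one at a time. A right wall that meets $q'$ left walls is divided by them into $1+q'$ parts, and each part splits one piece in two. So there are $1+l+r+q$ words $awb$, and
\[
\#\{awb\}-\#\{aw\}-\#\{wb\}+1=q .
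\]
Summing over $w$ shows that $\rho(\sigma,n+2)-2\rho(\sigma,n+1)+\rho(\sigma,n)$ is the number of connections of length exactly $n$. Since $\rho(\sigma,0)=1$ and $\rho(\sigma,1)=d$, two summations give \eqref{eq:formula}.
\end{proof}

\paragraph*{\bf From connections to complexity}
We have $\sum_{k\le n}k^d\sim n^{d+1}/(d+1)$. So Theorems~\ref{theorem:formula} and~\ref{theorem:connections} together give Theorem~\ref{theorem:complexity}.

\subsection{Connections missing a letter}
Call a connection $(i,j,w)$ \emph{complete} if every letter occurs in $w$. The other connections can be ignored.

\begin{lemma}\label{lemma:order}
If $\lambda$ realizes $(i,j,w)$, the points $x_0(\lambda),\dots,x_n(\lambda)$ are distinct. Their order, and the word $w$, are determined by $i$, $j$ and $v(w)$. Consequently there are $O(n^{d-1})$ incomplete connections of length at most $n$.
\end{lemma}

\begin{proof}
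The points are distinct because $T_\lambda$ is injective and $x_0=\beta_i$ is not in its image. List them from left to right. Each $I_a$ contains $v_a$ of them, and the remaining one, $x_n$, lies between $I_j$ and $I_{j+1}$. Each $T_\lambda I_a$ also contains $v_a$ of them, and the remaining one, $x_0$, lies between the $i$-th and $(i+1)$-st image intervals. Since $T_\lambda$ is increasing on each $I_a$, these data determine the place of $x_0$ in the list and the action of $T_\lambda$ on the list. They therefore determine the order and the word. Finally, there are $O(n^{d-1})$ vectors $v\in\Z_{\ge0}^d$ with $|v|\le n$ and a zero coordinate.
\end{proof}

\section{Square-tiled surfaces and regularized length}\label{sec:regularized}

\paragraph*{\bf Strategy}
We now prove Theorem~\ref{theorem:connections}. For a vertical saddle connection $\gamma$ on a surface $S$, put
\[
s(\gamma)=\frac{\len(\gamma)}{\area(S)}.
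\]
If $S=S(\sigma,\lambda,\tau)$, the \emph{regularized length} of $\gamma$ is
\begin{equation}\label{eq:reg}
\lreg(\gamma)=s(\gamma)\,|\lambda| .
\end{equation}
This is the regularized intersection of $\gamma$ with the base $I$ in the sense of~\cite{AHT}: the number of crossings one would see if $\gamma$ were equidistributed.

There are three steps. We first show that $\lreg$ is close to the combinatorial length for most integer vectors $\lambda$. We then choose one integer vector realizing each complete connection (Proposition~\ref{prop:dual}). Finally we count the resulting surfaces while keeping track of $s$ (Proposition~\ref{prop:counting}). The theorem is deduced in \S\ref{subsec:proof}, and the two propositions are proved in \S\ref{subsec:dual} and \S\ref{subsec:equidistribution}.

\subsection{Coarse bounds and regular parameters}
Let $\epsilon>0$ and $m\in\N$. We say that $\lambda\in\R^d_+$ is \emph{$(\epsilon,m)$-regular} if every word $w$ of $T_\lambda$ with $|w|\ge m$ contains all the letters and satisfies
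\[
\left|\frac{v(w)}{|w|}-\frac{\lambda}{|\lambda|}\right|\le\epsilon .
\]
This property is invariant under scaling of $\lambda$.

\begin{lemma}\label{lemma:regular}
For every $\epsilon>0$,
\[
\lim_{m\to\infty}\limsup_{L\to\infty}\frac{\#\{\lambda\in\N^d:\ |\lambda|\le L,\ \lambda\text{ is not $(\epsilon,m)$-regular}\}}{L^d}=0 .
\]
\end{lemma}

\begin{proof}
Let $\lambda^0$ be as in (A). By minimality and unique ergodicity, there is a $k$ such that every word of $T_{\lambda^0}$ of length $k$ contains all the letters and has frequency vector within $\epsilon/3$ of $\lambda^0/|\lambda^0|$. The words of length $k$ correspond to the intervals cut out by the points $T^{-l}\alpha_j$, for $0\le l<k$ and $1\le j<d$. As $\lambda^0$ realizes no connection, these points are well defined and distinct, and they move continuously with $\lambda$ near $\lambda^0$. So all nearby $T_\lambda$ have the same words of length $k$.

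Cutting long words into blocks of length $k$, we see that a neighborhood of $\lambda^0$ is $(\epsilon,m)$-regular for some $m$. Thus the interiors of the sets of $(\epsilon,m)$-regular vectors increase with $m$ to a set of full measure. The lemma follows, because rescaled integer points equidistribute and the complements of these interiors are closed.
\end{proof}

\begin{lemma}\label{lemma:compare}
Let $\cK\subset\Theta_\sigma^+$ be compact. There is a $K\ge1$ with the following property. Let $\lambda$ realize a connection $e$, let $\tau$ be a positive multiple of a point of $\cK$, and let $\gamma$ be the corresponding saddle connection on $S(\sigma,\lambda,\tau)$. Then
\begin{equation}\label{eq:coarse}
K^{-1}(|e|+1)\le\lreg(\gamma)\le K(|e|+1).
\end{equation}
If moreover $\lambda$ is $(\epsilon,m)$-regular and $|e|\ge m$, then
\begin{equation}\label{eq:fine}
\big|\lreg(\gamma)-|e|\big|\le K(\epsilon|e|+1).
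\end{equation}
\end{lemma}

\begin{proof}
Write $e=(i,j,w)$. By \eqref{eq:length},
\[
\lreg(\gamma)=\frac{\langle v(w),H(\tau)\rangle+\alpha_j(\tau)-\beta_i(\tau)}{\langle\lambda/|\lambda|,H(\tau)\rangle}.
\]
This is invariant under scaling of $\tau$. On $\cK$, the quantities $H_a(\tau)$ and $\alpha_j(\tau)-\beta_i(\tau)$ lie between two positive constants. This gives \eqref{eq:coarse}. Since $w$ is a word of $T_\lambda$, regularity gives \eqref{eq:fine}.
\end{proof}

\paragraph*{\bf Normalized saddle connections}
Call a vertical saddle connection \emph{normalized} if it is full and its data $(\eta,h,t)$ in Lemma~\ref{lemma:transversal} satisfy $t=\theta^\eta$. Write
\[
V_\eta(h)=V(\eta,h,\theta^\eta),\qquad a_\eta(h)=\area V_\eta(h)=\langle h,H^\eta(\theta^\eta)\rangle .
\]
The form $a_\eta$ has positive integer coefficients. Hence there is an interval $J=[s_0,1]$, with $s_0>0$, such that every normalized saddle connection has
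\begin{equation}\label{eq:J}
s(\gamma)=|h|/a_\eta(h)\in J .
\end{equation}

\begin{Prop}\label{prop:dual}
Let $e$ be a complete connection. There is a vector $\lambda(e)\in\N^d$ realizing $e$ with the following property. For every $\lambda$ realizing $e$ and every $\tau\in\Theta^+_\sigma$, the corresponding saddle connection on $S(\sigma,\lambda,\tau)$ is normalized if and only if $\lambda=\lambda(e)$.
\end{Prop}

The map $e\mapsto\lambda(e)$ is at most $(d-1)$-to-one. By \eqref{eq:coarse} and \eqref{eq:J}, applied with any fixed $\tau$, there is a $K_0$ such that
\begin{equation}\label{eq:ratio}
K_0^{-1}\le|e|/|\lambda(e)|\le K_0
\end{equation}
for all complete connections.

\paragraph*{\bf Regularized counting}
Define a finite measure $\xi$ on $J$ by
\begin{equation}\label{eq:xi}
\int\psi\,d\xi=\frac1{\nu(\hh)}\sum_{\eta\in\cR}\ \int_{\{h\in\R^d_+:\ a_\eta(h)\le1\}}\psi\!\left(\frac{|h|}{a_\eta(h)}\right)dh .
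\end{equation}

\begin{Prop}\label{prop:counting}
Let $\Phi$ be a continuous, compactly supported function on $\R_+^d\times\Theta_\sigma^+\times\R_+$. Then
\[
\lim_{L\to\infty}\frac1{L^{2d}}\sum_{\lambda,\tau}\ \sum_\gamma\Phi\!\left(\frac\lambda L,\frac\tau L,s(\gamma)\right)=\int\Phi\;d\lambda\,d\tau\,d\xi ,
\]
where $\lambda\in\N^d$, $\tau\in\Theta_\sigma^+\cap\Z^d$, and $\gamma$ runs over the normalized saddle connections of $S(\sigma,\lambda,\tau)$.
\end{Prop}

\subsection{Proof of Theorem~\ref{theorem:connections}}\label{subsec:proof}
We first show that, for every continuous compactly supported $F$ on $\R_+^d\times\R_+$,
\begin{equation}\label{eq:joint}
\lim_{L\to\infty}\frac1{L^d}\sum_{e\text{ complete}}F\!\left(\frac{\lambda(e)}L,\frac{|e|}{|\lambda(e)|}\right)=\int F\,d\lambda\,d\xi .
\end{equation}
Choose a continuous $\chi\ge0$ with compact support $\cK\subset\Theta_\sigma^+$ and integral $1$. Apply Proposition~\ref{prop:counting} to $\Phi(\lambda,\tau,s)=F(\lambda,s)\chi(\tau)$. Only vectors $\lambda$ with $|\lambda|$ comparable to $L$ contribute to that sum, or to the sum in \eqref{eq:joint}.

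Fix $\epsilon\in(0,1)$. Each $\lambda$ realizes at most $d-1$ connections. So by Lemma~\ref{lemma:regular} we can choose $m$ such that, for large $L$, the vectors which are not $(\epsilon,m)$-regular contribute at most $\epsilon$ to either normalized sum.

Now let $\lambda$ be a contributing vector which is $(\epsilon,m)$-regular, and let $\tau\in L\cK$. By \eqref{eq:coarse} and \eqref{eq:J}, a normalized saddle connection $\gamma$ of $S(\sigma,\lambda,\tau)$ corresponds to a connection $e$ with $|e|+1$ comparable to $L$. For large $L$ we have $|e|\ge m$, so $e$ is complete. By Proposition~\ref{prop:dual}, the normalized saddle connections of $S(\sigma,\lambda,\tau)$ then correspond exactly to the complete connections with $\lambda(e)=\lambda$. This set does not depend on $\tau$. Dividing \eqref{eq:fine} by $|\lambda|$ gives
\[
s(\gamma)=\frac{|e|}{|\lambda(e)|}+O(\epsilon)+O(1/L),
\]
with constants independent of $\epsilon$, $m$ and $\tau$.

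We may therefore replace $s(\gamma)$ by $|e|/|\lambda(e)|$, at a cost controlled by the modulus of continuity of $F$. The sum over $\tau$ then factors out, and $L^{-d}\sum_\tau\chi(\tau/L)\to1$. Letting $L\to\infty$ and then $\epsilon\to0$ proves \eqref{eq:joint}.

\paragraph*{\bf Counting by length}
We wish to apply \eqref{eq:joint} to the indicator function of
\[
\Omega=\{(\lambda,s)\in\R_+^d\times\R_+:\ s|\lambda|\le1\}.
\]
By \eqref{eq:ratio} and \eqref{eq:J}, the variable $s$ stays in a compact subset of $\R_+$, so only a bounded range of $\lambda$ matters. Since $e\mapsto\lambda(e)$ has bounded multiplicity, the part of this range where some $\lambda_a\le\epsilon$ contributes $O(\epsilon)$. The set $\{s|\lambda|=1\}$ is null for $d\lambda\,d\xi$. So \eqref{eq:joint} does hold for this indicator function. Together with Lemma~\ref{lemma:order}, it gives
\[
\lim_{n\to\infty}\frac{N(\sigma,n)}{n^d}=\int_\Omega d\lambda\,d\xi=\frac1{d!}\int s^{-d}\,d\xi(s).
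\]
Integrating along rays, we find that for each $\eta$
\[
\int_{\{a_\eta(h)\le1\}}\left(\frac{a_\eta(h)}{|h|}\right)^d dh=\int_{\{|h|\le1\}}dh=\frac1{d!},
\]
where both integrals are over subsets of $\R^d_+$. By \eqref{eq:xi}, $\int s^{-d}d\xi=\#\cR/(d!\,\nu(\hh))$, and \eqref{eq:connections} follows. \qed

\subsection{The cone of a connection}\label{subsec:dual}
We now prove Proposition~\ref{prop:dual}. Let $e=(i,j,w)$ be complete, of length $n$, and let $C$ be the set of vectors realizing it. By \eqref{eq:realize}, $C$ is a nonempty, relatively open, convex cone in the hyperplane $\{f=0\}$, where $f$ is the form \eqref{eq:f}. Put
\[
l_a=\min_{w_k=a}x_{k-1}-\alpha_{a-1},\qquad r_a=\alpha_a-\max_{w_k=a}x_{k-1}.
\]
These \emph{margins} are the distances from the two ends of $I_a$ to the nearest orbit points inside it. By Lemma~\ref{lemma:order}, each minimum or maximum is attained at the same index throughout $C$, so the margins are restrictions of linear forms.

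The smallest of $x_0,\dots,x_n$ lies both in the first interval $I_1$ and in the first image interval, because $w$ contains every letter. The largest lies in the last interval and in the last image interval. Hence
\begin{equation}\label{eq:ends}
l_{\sigma^{-1}(1)}=l_1,\qquad r_{\sigma^{-1}(d)}=r_d .
\end{equation}
By irreducibility, $\sigma^{-1}(1)\ne1$ and $\sigma^{-1}(d)\ne d$.

\begin{lemma}\label{lemma:dual}
There are $\eta\in\cR$ and $M\in GL(d,\Z)$ such that, for all $(\lambda,\tau)\in C\times\Theta^+_\sigma$, the saddle connection $\gamma$ corresponding to $e$ is full, with data $(\eta,M\tau,-M\lambda)$. Moreover $-M(C)=\Theta^0_\eta$.
\end{lemma}

\begin{proof}
The saddle connection $\gamma$ consists of an initial piece, $n$ \emph{passages}, and a final piece. The $k$-th passage crosses $R_{w_k}$ from bottom to top over the point $x_{k-1}$. The initial and final pieces have positive length and run along vertical sides of the rectangles.

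\emph{The horizontal prongs.} We use \eqref{eq:heights}. If $\sigma(a)\ne1$, the left side of $R_a$ has a point of $\Sigma$ at height $\alpha_{a-1}(\tau)\in[0,H_a(\tau))$, and a rightward prong enters $R_a$ there. (For $a=1$ it runs along the bottom side.) If $\sigma(a)\ne d$, the right side of $R_a$ has a point of $\Sigma$ at height $\alpha_a(\tau)\in(0,H_a(\tau))$, and a leftward prong enters $R_a$ there. We have found $d-1$ prongs in each direction, which is all of them.

Since the letter $a$ occurs in $w$, a rightward prong in $R_a$ first meets $\gamma$ in the leftmost passage through $R_a$, after distance $l_a(\lambda)$. A leftward prong first meets $\gamma$ in the rightmost passage, after distance $r_a(\lambda)$. Thus $\gamma$ is full. Let $(\eta,h,t)$ be its data.

\emph{The data are linear.} Different rightward prongs meet $\gamma$ in different passages, and never at the top of a passage. The same holds for leftward prongs. The indices of these passages do not depend on $(\lambda,\tau)$. So as $(\lambda,\tau)$ moves in the connected set $C\times\Theta^+_\sigma$, the division points on either side of $\gamma$ move continuously and never collide.

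It follows that the rectangle decomposition of Lemma~\ref{lemma:transversal} deforms continuously. The permutation $\eta$ and the associated basis of $H_1(S,\Sigma;\Z)$ are therefore constant. Let $M\in GL(d,\Z)$ express this basis in terms of the one with periods $(\lambda_a,\tau_a)$. Comparing periods gives $-t=M\lambda$ and $h=M\tau$.

\emph{The image of $C$.} We now know that $-M(C)\subset\Theta^0_\eta$. Both sets are relatively open in hyperplanes and $M$ is invertible, so $-M(C)$ is open in $\Theta^0_\eta$. We show that it is also closed there.

Let $\lambda^*$ be a limit of points of $C$ with $t^*=-M\lambda^*\in\Theta_\eta^0$. By Lemma~\ref{lemma:transversal} and \eqref{eq:ends}, each margin agrees on $C$ with one of the forms $\alpha^\eta_k(-M\lambda)$ or $-\beta_k^\eta(-M\lambda)$, $1\le k<d$. These are positive at $\lambda^*$, so all the margins are positive at $\lambda^*$. The inequalities
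\[
\alpha_{a-1}+l_a\le x_{k-1}\le\alpha_a-r_a\qquad(w_k=a)
\]
and the equation $f=0$ pass to the limit. Hence $\lambda^*\in\R_+^d$ and $\lambda^*$ satisfies \eqref{eq:realize}, that is, $\lambda^*\in C$. Since $\Theta_\eta^0$ is connected, $-M(C)=\Theta_\eta^0$.
\end{proof}

\paragraph*{\bf Proving Proposition~\ref{prop:dual}}
Put $\lambda(e)=-M^{-1}\theta^\eta$. This vector is integral, and it lies in $C$ by Lemma~\ref{lemma:dual}. By the same lemma, $\gamma$ is normalized exactly when $-M\lambda=\theta^\eta$. \qed

\subsection{Proving Proposition~\ref{prop:counting}}\label{subsec:equidistribution}
By Lemma~\ref{lemma:transversal}, the square-tiled surfaces in $\hh$ equipped with a normalized saddle connection are, up to isomorphism, exactly the $V_\eta(h)$ with $\eta\in\cR$ and $h\in\N^d$. Consider the measures
\[
m_L=\frac1{L^{2d}}\sum_{\eta\in\cR}\sum_{h\in\N^d}\operatorname{Dirac}\!\left(L^{-1}V_\eta(h),\ \frac{|h|}{a_\eta(h)}\right)
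\]
on $\hh\times J$, where $L^{-1}S$ denotes $S$ with all lengths divided by $L$. Vague convergence means convergence against continuous functions of compact support.

\begin{lemma}\label{lemma:equidistribution}
The measures $m_L$ converge vaguely to $\mu\otimes\xi$.
\end{lemma}

\begin{proof}
\emph{Domination.} Let $\mu_L$ be the measure on $\hh$ giving mass $L^{-2d}/\#\Aut(S)$ to $L^{-1}S$, for each square-tiled $S$. In period charts these are Riemann sums, so $\mu_L\to\mu$ vaguely. By (C), $\mu_L\{\area\le A\}\to\mu\{\area\le A\}$ for every $A>0$. Hence no mass escapes: outside a suitable compact set, the $\mu_L$-mass of $\{\area\le A\}$ is as small as we wish for all large $L$.

A surface has at most $d-1$ vertical saddle connections, and its automorphism group permutes them freely. So the projection of $m_L$ to $\hh$ is at most $(d-1)\mu_L$. Consequently the $m_L$ have vague limit points and lose no mass on $\{\area\le A\}$. If $m$ is a limit point, its projection to $\hh$ is at most $(d-1)\mu$.

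\emph{Invariance.} The shear $u$ takes the period $(-\theta^\eta_b,h_b)$ to $(-\theta^\eta_b,h_b-\theta^\eta_b)$. The polygonal description in \S\ref{subsec:zippered}(4) shows that
\[
u\cdot V_\eta(h)=V_\eta(h-\theta^\eta)
\]
whenever $h$ and $h-\theta^\eta$ are both positive. This operation preserves the area. It also preserves $|h|$, because the coordinates of $\theta^\eta$ add up to zero. Among the $h\in\N^d$ with $a_\eta(h)\le AL^2$, only $O(L^{2d-2})$ have a coordinate at most $d$, and for all the others $h\pm\theta^\eta$ is positive. Thus $m$ is invariant under $u\times\mathrm{id}$.

\emph{Identification.} Let $\psi$ be continuous on $J$, and let $m^\psi$ be the projection of $\psi(s)\,m$ to $\hh$. It has a bounded, $u$-invariant density with respect to $\mu$. By (B), this density is a function of the area alone. No mass escapes and the level sets of the area are null, so for every $A>0$
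\begin{align*}
m^\psi\{\area\le A\}
&=\lim_{L\to\infty}\frac1{L^{2d}}\sum_{\eta\in\cR}\ \sum_{\substack{h\in\N^d\\ a_\eta(h)\le AL^2}}\psi\!\left(\frac{|h|}{a_\eta(h)}\right)\\
&=A^d\,\nu(\hh)\int\psi\,d\xi\ =\ \mu\{\area\le A\}\int\psi\,d\xi .
\end{align*}
The second equality is the convergence of Riemann sums in the variable $h/L^2$, together with \eqref{eq:xi}. So the density of $m^\psi$ is the constant $\int\psi\,d\xi$. Therefore every limit point equals $\mu\otimes\xi$.
\end{proof}

\paragraph*{\bf Passing to the chart}
Given $\Phi$ as in Proposition~\ref{prop:counting}, define
\[
\Phi^*(S,s)=\sum\Phi(\lambda,\tau,s),
\]
where the sum is over all $(\lambda,\tau)\in\R^d_+\times\Theta_\sigma^+$ and all isomorphisms $S(\sigma,\lambda,\tau)\to S$. Since $(\lambda,\tau)$ are local period coordinates and $\Phi$ has compact support, $\Phi^*$ is continuous and compactly supported on $\hh\times J$, and
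\[
\int\Phi^*\,d\mu\,d\xi=\int\Phi\;d\lambda\,d\tau\,d\xi .
\]
The surface $S(\sigma,\lambda,\tau)$ is square-tiled exactly when $\lambda$ and $\tau$ are integral. In that case, by Lemma~\ref{lemma:transversal}, its normalized saddle connections correspond bijectively to its isomorphisms onto the surfaces $V_\eta(h)$, $h\in\N^d$. So the normalized sum in Proposition~\ref{prop:counting} equals $\int\Phi^*\,dm_L$, and Lemma~\ref{lemma:equidistribution} completes the proof. \qed

\section{Asymptotic constants}\label{sec:constants}

\subsection{Genus one}\label{subsec:genusone}
Here $\hh$ is the space of tori with $d-1$ unlabeled marked points, and both terms in \eqref{eq:complexity} can be computed directly.

\paragraph*{\bf The permutations}
The first return map of a linear flow on a torus to a transverse segment exchanges two or three intervals in reverse order, and the marked points subdivide these intervals. Conversely, subdividing an interval only adds a marked point to the suspension. So $\cR$ consists of the permutations that cut $\{1,\dots,d\}$ into two or three consecutive blocks and reverse the order of the blocks. Hence
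\[
\#\cR=\binom{d-1}{1}+\binom{d-1}{2}=\binom d2 .
\]

\paragraph*{\bf The volume}
The lattice $\Z^2$ has $\sum_{q\mid k}q$ sublattices of index $k$, and the sum of these numbers over $k\le A$ is asymptotic to $\zeta(2)A^2/2$. On a torus of $k$ squares with one marked point, there are $(k-1)\cdots(k-d+2)$ ways to place $d-2$ further labeled points. Forgetting all the labels divides the weighted count by $(d-1)!$. Partial summation and (C) give
\[
\nu(\hh)=\frac{1}{(d-1)!}\cdot\frac{\zeta(2)}{d}=\frac{\pi^2}{6\,d!}.
\]
Therefore every irreducible permutation of genus one has
\begin{equation}\label{eq:genusone}
c(\hh)=\frac{3d(d-1)}{(d+1)!\,\pi^2}.
\end{equation}
For $d=2$ this is $1/\pi^2$, in agreement with \eqref{eq:sturmian}. For $d=3$ it gives
\[
\rho(\sigma_3,n)\sim\frac{3n^4}{4\pi^2},
\]
which is the asymptotic formula sought in~\cite{AFMP}.

\subsection{Symmetric permutations}
Equation \eqref{eq:genusone} proves \eqref{eq:cd} for $d=2,3$, so let $d\ge4$ and $g=\lfloor d/2\rfloor$. The suspensions of $\sigma_d$ lie in the hyperelliptic component $\hh^{\mathrm{hyp}}(2g-2)$ when $d$ is even, and in $\hh^{\mathrm{hyp}}(g-1,g-1)$ when $d$ is odd~\cite{KZ}.

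\paragraph*{\bf The permutations}
Rauzy classes correspond to components of strata together with a choice of the order of the zero at the left end of the base (Boissy~\cite{Boissy}). In our two cases all zeros have the same order, so $\cR$ is the Rauzy class of $\sigma_d$. By Rauzy~\cite{Rauzy}, it has $2^{d-1}-1$ elements.

\paragraph*{\bf The volume}
It is customary to state volumes in terms of $2d\,\nu(\hh)$. With unlabeled zeros, the results of Athreya-Eskin-Zorich~\cite{AEZ} give
\[
2d\,\nu(\hh)=
\begin{cases}
\dfrac{2\pi^{2g}}{(2g+1)!}\,\dfrac{(2g-3)!!}{(2g-2)!!}& d=2g,\\[3mm]
\dfrac{4\pi^{2g}}{(2g+2)!}\,\dfrac{(2g-2)!!}{(2g-1)!!}& d=2g+1 .
\end{cases}
\]
For example, $\hh(2)$ has volume $\pi^4/120$. The stratum $\hh(1,1)$ has volume $\pi^4/270$, which is half of its volume with labeled zeros. In both parities,
\[
2d\,\nu(\hh)=\frac{2\pi^{2g}\,(d-3)!!}{\varepsilon_d\,(d+1)!\,(d-2)!!}.
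\]
Substituting into \eqref{eq:complexity} and using $(d-1)!=(d-1)!!\,(d-2)!!$, we obtain
\[
c_d=\frac{\varepsilon_d\,(2^{d-1}-1)\,(d-2)!!}{(d-1)!\,(d-3)!!\;\pi^{2g}}
=\frac{\varepsilon_d\,(2^{d-1}-1)}{(d-1)!!\,(d-3)!!\;\pi^{2g}},
\]
which is \eqref{eq:cd}.

\paragraph*{\bf Four intervals}
There are thirteen irreducible permutations of four letters. Six have genus one, and for them $\rho(\sigma,n)\sim3n^5/(10\pi^2)$ by \eqref{eq:genusone}. The other seven form the class of $\sigma_4$, and for them $\rho(\sigma,n)\sim7n^5/(3\pi^4)$.

\paragraph*{\bf Asymptotics as $d\to\infty$}
By Wallis's formula, $(d-2)!!/(d-3)!!$ is asymptotic to $\sqrt{\pi d/2}$ along even $d$, and to $\sqrt{2d/\pi}$ along odd $d$. We insert this into the first of the two expressions for $c_d$ above. Both parities give \eqref{eq:cd:asymptotics}, and Theorem~\ref{theorem:symmetric} is proved.

\end{document}
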